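\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ndim}{\mathcal N}
\newcommand{\eigenspace}{\mathcal E}
\newcommand{\leray}{\mathcal L}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[The variance of the Leray measure]
{The variance of the Leray measure for random eigenfunctions on the
torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gaussian random element of an eigenspace of dimension
$\Ndim$ of the Laplacian on the torus $\R^d/\Z^d$. Oravecz, Rudnick and
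Wigman proved that for $d=2$ and $d\geq5$ the Leray measure of its
nodal set has variance asymptotic to $1/4\pi\Ndim$.

We give a short proof, which is the same in every dimension $d\geq2$
and shows that the variance exceeds $1/4\pi\Ndim$ by at most
$\Ndim^{-d/(d-1)}$. One integration by parts replaces the
decomposition of the torus into singular and nonsingular cubes, and an
elementary count of points on a sphere replaces the number theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\T^d=\R^d/\Z^d$ with $d\geq2$. Fix a positive integer $E$ which
is a sum of $d$ squares, and put
$$
\Lambda=\{\lambda\in\Z^d:|\lambda|^2=E\},\qquad \Ndim=\#\Lambda\;.
$$
The real solutions of $\Delta f+4\pi^2Ef=0$ on $\T^d$ form a space
$\eigenspace$ of dimension $\Ndim$. A {\em random eigenfunction}, or
arithmetic random wave, is
\begin{equation}\label{eq:f}
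f(x)=\sqrt{\frac2\Ndim}\sum_{\lambda\in\Lambda/\pm}
\big(b_\lambda\cos2\pi\langle\lambda,x\rangle
-c_\lambda\sin2\pi\langle\lambda,x\rangle\big)\;.
\end{equation}
Here $\Lambda/\pm$ contains one vector from each pair $\pm\lambda$,
and the $b_\lambda,c_\lambda$ are independent standard Gaussians. The
{\em two-point function} of $f$ is
\begin{equation}\label{eq:u}
u(z)=\E\big(f(x+z)f(x)\big)
=\frac1\Ndim\sum_{\lambda\in\Lambda}e^{2\pi i\langle\lambda,z\rangle}\;.
\end{equation}
It is real and even, $|u|\leq1$, and $\int_{\T^d}u^2=1/\Ndim$.

\subsection{Leray measure}
The Leray measure of the nodal set $\{f=0\}$ is the density at zero of
the distribution of values of $f$:
\begin{equation}\label{eq:leray}
\leray(f)=\lim_{\epsilon\to0}\leray_\epsilon(f),\qquad
\leray_\epsilon(f)=\frac1{2\epsilon}\meas\{x\in\T^d:|f(x)|<\epsilon\}\;.
\end{equation}
The limit exists almost surely (Lemma~\ref{lem:exists}). The main
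theorem of Oravecz, Rudnick and Wigman \cite[Theorem 1.1]{ORW} is that
for $d=2$ and $d\geq5$,
\begin{equation}\label{eq:asymp}
\var(\leray)\sim\frac1{4\pi\Ndim}\qquad\text{as }\Ndim\to\infty\;.
\end{equation}
They expected the same to be true for $d=3,4$.

\subsection{Results}
The purpose of this paper is to give a short proof of
\eqref{eq:asymp}, in the following explicit form.

\begin{theorem}\label{thm:var}
For every $d\geq2$ and every $E$ as above, $\E(\leray)=1/\sqrt{2\pi}$
and
$$
0\leq\var(\leray)-\frac1{4\pi\Ndim}\leq\Ndim^{-1-\frac1{d-1}}\;.
$$
In particular, \eqref{eq:asymp} holds in every dimension $d\geq2$.
\end{theorem}

For $d=2$ this is the remainder $O(\Ndim^{-2})$ of \cite{ORW}, with
constant $1$. For $d\geq3$, \cite{ORW} gives the remainder
$O(E^{\frac{d-3}2+\epsilon}/\Ndim^2)$, which for $d\geq5$ amounts to
$O(\Ndim^{-1-\frac1{d-2}+\epsilon})$ and so is a little smaller than
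the one above. We recover that estimate too, in
Appendix~\ref{app:arith}. The appendix plays no part in the proof of
Theorem~\ref{thm:var}.

The cases $d=3,4$ of \eqref{eq:asymp} need no extra work here. They can
also be deduced from the remainder in \cite{ORW}, by removing powers of
$4$ from $E$ and applying the lower bounds for $\Ndim$ that come from
the theorems of Siegel and Jacobi.

\subsection{Related work}
The proof in \cite{ORW} has three steps. The second moment of $\leray$
is expressed through
\begin{equation}\label{eq:J}
J=\int_{\T^d}\frac{dz}{\sqrt{1-u(z)^2}}\;,
\end{equation}
with the help of two appendices on transversality. Next, $J$ is
evaluated up to $O(\int u^4)$ by cutting the torus into cubes of side
about $E^{-1/2}$ and estimating the Hessian of $u$ on the ``singular''
cubes, where $|u|$ may be close to $1$. Finally $\int u^4$ is bounded.
For $d=2$ this uses an observation of Zygmund \cite{Zygmund}. For
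$d\geq5$ it uses the arithmetic of quadratic fields and the order of
magnitude of $\Ndim$.

Peccati and Rossi \cite{PR} gave another proof for $d=2$, together
with a central limit theorem, by expanding $\leray$ in Wiener chaos.
Their estimates also rest on a decomposition into cubes derived from
\cite{ORW}. The same device is used in work on the nodal volume
\cite{KKW,BM,CL}.

The fourth moment of $u$ is a normalized additive energy of $\Lambda$.
Sharper bounds than ours have been obtained from incidence geometry,
arithmetic and decoupling \cite{BD1,BD2,BM,Mudgal}. See also the recent
papers of Jing and Wu \cite{JW}, on arbitrary finite subsets of the
two-dimensional sphere, and of Burgin and Mao \cite{BuM}, who exploit
large energy by passing to lower-dimensional sections of the sphere.

\subsection{About the proof of Theorem~\ref{thm:var}}
We keep the three steps of \cite{ORW} and replace the argument for each
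of them. No result from the papers above is assumed.

In \S\ref{sec:formula} we show that $\leray_\epsilon$ is Cauchy in mean
square once $J$ is finite, which gives the variance formula at once.
This is the classical argument for occupation densities of Gaussian
processes \cite{Berman,GH}; compare \cite{PR}.

The main simplification is in \S\ref{sec:asymp}. The eigenvalue
equation for $u$ and Bessel's inequality imply that
$$
(2k+1)\int_{\T^d}u^{2k}\quad\text{is nonincreasing in }k\;.
$$
We can therefore integrate the power series of $(1-u^2)^{-1/2}$ over
the whole torus and bound its tail by the fourth moment. This also
proves that $J$ is finite. Both ingredients are familiar. The
gradient bound is implicit in the positivity of the conditional
covariance matrix used in \cite[Lemma 3.2]{KKW}, and integrating an
eigenvalue equation against a power of the eigenfunction is standard
(see e.g.\ \cite{Ledoux}).

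In \S\ref{sec:fourth} we bound $\sum_h r(h)^2$, where $r(h)$ counts the
representations of $h$ as a difference of two frequencies, by first
proving that $\sum_h r(h)^d\leq(d+1)\Ndim^d$. For $d=2$ this is
Zygmund's observation. The proof starts from the well-known fact that
a parallelogram inscribed in a sphere is a rectangle. Counting tuples
and then using convexity follows the pattern of K\H{o}v\'ari, S\'os and
Tur\'an \cite{KST}, and sums of powers of $r$ are the higher energies of
Schoen and Shkredov \cite{SS}. We do not know of an earlier source for
the two key statements, Lemmas~\ref{lem:monotone} and~\ref{lem:count}.

\section{Random eigenfunctions and their gradients}

\subsection{An orthonormal system}
Put $\kappa=2\pi\sqrt{E/d}$, so that $-\Delta u=d\kappa^2u$.

\begin{lemma}\label{lem:orth}
For each $x\in\T^d$, the $d+1$ random variables
$$
f(x),\quad\kappa^{-1}\partial_1f(x),\quad\dots,\quad
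\kappa^{-1}\partial_df(x)
$$
are orthonormal. Moreover
\begin{equation}\label{eq:grad}
|\nabla u(x)|^2\leq\kappa^2\big(1-u(x)^2\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\E(f(x)f(y))=u(x-y)$ and setting $y=x$, we see that
orthonormality amounts to $u(0)=1$, $\nabla u(0)=0$ and
$$
-\partial_i\partial_ju(0)
=\frac{4\pi^2}\Ndim\sum_{\lambda\in\Lambda}\lambda_i\lambda_j
=\kappa^2\delta_{ij}\;.
$$
The first two are clear. For the third, if $i\neq j$ the sum vanishes
under the symmetry $\lambda_i\mapsto-\lambda_i$ of $\Lambda$. The $d$
sums with $i=j$ are equal, by permuting coordinates, and they add up to
$\Ndim E$.

The inner products of the unit vector $f(0)$ with this orthonormal
system are $u(x)$ and $\kappa^{-1}\partial_ju(x)$, $1\leq j\leq d$. So
\eqref{eq:grad} is Bessel's inequality.
\end{proof}

\subsection{Existence of the Leray measure}
For completeness we include the following standard fact (cf.\
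\cite[\S\S2--3]{ORW}).

\begin{lemma}\label{lem:exists}
The limit \eqref{eq:leray} exists almost surely.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orth}, for each $x$ the linear map
$f\mapsto(f(x),\nabla f(x))$ sends $\eigenspace$ onto $\R^{d+1}$. Hence
the pairs $(x,f)$ with $f(x)=0$, $\nabla f(x)=0$ form a submanifold of
$\T^d\times\eigenspace$ of dimension $\Ndim-1$, and its projection to
$\eigenspace$ has measure zero. Thus $0$ is almost surely a regular
value of $f$. In that case $\int_{\{f=t\}}d\sigma/|\nabla f|$, where
$\sigma$ is hypersurface measure, is continuous in $t$ near $0$. By the
coarea formula, $\leray_\epsilon(f)$ is its average over
$|t|<\epsilon$ when $\epsilon$ is small.
\end{proof}

\section{A formula for the mean and variance of $\leray$}
\label{sec:formula}

In this section we express the variance through the integral $J$ of
\eqref{eq:J}. The hypothesis $J<\infty$ is verified independently in
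\S\ref{sec:asymp}.

\begin{proposition}\label{prop:formula}
If $J<\infty$, then $\leray$ is square integrable and
$$
\E(\leray)=\frac1{\sqrt{2\pi}},\qquad\var(\leray)=\frac{J-1}{2\pi}\;.
$$
\end{proposition}

\begin{proof}
As $J<\infty$, we have $|u(z)|<1$ for almost every $z$. For such $z$
the centered Gaussian vector $(f(x),f(x+z))$ has a continuous density
$p_z$, which does not depend on $x$ and satisfies
$$
0\leq p_z(s,t)\leq p_z(0,0)=\frac1{2\pi\sqrt{1-u(z)^2}}\;.
$$
By Fubini's theorem and dominated convergence,
$$
\E(\leray_\epsilon\leray_\eta)
=\int_{\T^d}\bigg(\frac1{4\epsilon\eta}
\int_{-\epsilon}^\epsilon\int_{-\eta}^\eta p_z(s,t)\,dt\,ds\bigg)dz
\longrightarrow\frac J{2\pi}
$$
as $(\epsilon,\eta)\to(0,0)$. Expanding the square gives
$\E\big((\leray_\epsilon-\leray_\eta)^2\big)\to0$. So $\leray_\epsilon$
converges in mean square, necessarily to its almost sure limit
$\leray$. It follows that $\E(\leray^2)=J/2\pi$ and, since each $f(x)$
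is a standard Gaussian,
\[
\E(\leray)=\lim_{\epsilon\to0}\E(\leray_\epsilon)
=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_{-\epsilon}^\epsilon
e^{-t^2/2}\frac{dt}{\sqrt{2\pi}}=\frac1{\sqrt{2\pi}}\;.\qedhere
\]
\end{proof}

\section{Reducing the variance to the fourth moment}\label{sec:asymp}

Write $M_{2k}=\int_{\T^d}u(x)^{2k}dx$, so that $M_0=1$ and
$M_2=1/\Ndim$. The goal of this section is:

\begin{proposition}\label{prop:J}
The integral $J$ is finite, and
$$
0\leq\frac{J-1}{2\pi}-\frac1{4\pi\Ndim}\leq\frac{M_4}3\;.
$$
\end{proposition}

\subsection{Monotonicity of the moments}

\begin{lemma}\label{lem:monotone}
For all $k\geq0$ we have $(2k+3)M_{2k+2}\leq(2k+1)M_{2k}$.
\end{lemma}

\begin{proof}
Multiply $-\Delta u=d\kappa^2u$ by $u^{2k+1}$, integrate by parts and
apply \eqref{eq:grad}:
$$
d\kappa^2M_{2k+2}=(2k+1)\int_{\T^d}u^{2k}|\nabla u|^2
\leq(2k+1)\kappa^2\,(M_{2k}-M_{2k+2})\;.
$$
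Thus $(2k+1+d)M_{2k+2}\leq(2k+1)M_{2k}$, and $d\geq2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:J}}
For $|t|\leq1$ we have
$$
\frac1{\sqrt{1-t^2}}=1+\frac{t^2}2+\sum_{k\geq2}a_kt^{2k},
\qquad a_k=\frac1{4^k}\binom{2k}k\;,
$$
both sides being infinite at $t=\pm1$. All terms are nonnegative, so
the series may be integrated term by term. Doing so with $t=u(z)$ over
$\T^d$, and also over $0\leq t\leq1$, gives
$$
J-1-\frac1{2\Ndim}=\sum_{k\geq2}a_kM_{2k},\qquad
\frac\pi2-1-\frac16=\sum_{k\geq2}\frac{a_k}{2k+1}\;.
$$
By Lemma~\ref{lem:monotone}, $M_{2k}\leq5M_4/(2k+1)$ for $k\geq2$.
Comparing the two series,
$$
0\leq J-1-\frac1{2\Ndim}\leq5\Big(\frac\pi2-\frac76\Big)M_4\;.
$$
The constant on the right is $2.02\ldots<2\pi/3$, and we divide by
$2\pi$. \qed

\section{Bounding the fourth moment}\label{sec:fourth}

It remains to show that $M_4$ is small compared with $1/\Ndim$.

\begin{proposition}\label{prop:fourth}
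For all $d\geq2$ we have $M_4\leq3\,\Ndim^{-1-\frac1{d-1}}$.
\end{proposition}

For $h\in\Z^d$ let $r(h)=\#\{\lambda\in\Lambda:\lambda+h\in\Lambda\}$.
By \eqref{eq:u}, the Fourier coefficients of $u^2=|u|^2$ are
$r(h)/\Ndim^2$. Hence
\begin{equation}\label{eq:r}
\sum_hr(h)=\Ndim^2,\qquad M_4=\frac1{\Ndim^4}\sum_hr(h)^2\;.
\end{equation}

\subsection{Counting translates on a sphere}
The next lemma uses only the fact that $\Lambda$ is a set of $\Ndim$
points on a sphere in $\R^d$.

\begin{lemma}\label{lem:count}
We have $\sum_hr(h)^d\leq(d+1)\Ndim^d$.
\end{lemma}

\begin{proof}
The sum counts the tuples $(h;v_1,\dots,v_d)$ such that all the points
$v_i$ and $v_i+h$ lie in $\Lambda$. For such a tuple,
$|v_i+h|=|v_i|$ gives $2\langle v_i,h\rangle=-|h|^2$ for every $i$. So
$h$ is orthogonal to all the differences $v_i-v_j$.

Suppose first that $v_1,\dots,v_d$ are affinely independent. They span
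a hyperplane, and $v_1+h$ lies on the line through $v_1$ perpendicular
to it. A line meets the sphere at most twice, so the $v_i$ leave at
most two choices for $h$. This case contributes at most $2\Ndim^d$
tuples.

Otherwise, for some $j$ with $2\leq j\leq d$, the point $v_j$ lies in
the affine span $V$ of $v_1,\dots,v_{j-1}$. As $h$ is perpendicular to
$V$, the point $v_j$ is the orthogonal projection of $v_j+h$ onto $V$.
The whole tuple can therefore be recovered from $j$ and the $d$ points
$$
v_1,\ \dots,\ v_{j-1},\ v_j+h,\ v_{j+1},\ \dots,\ v_d
$$
of $\Lambda$. This case contributes at most $(d-1)\Ndim^d$ tuples.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fourth}}
By \eqref{eq:r} the weights $r(h)/\Ndim^2$ add up to $1$. Jensen's
inequality and Lemma~\ref{lem:count} give
$$
\big(\Ndim^2M_4\big)^{d-1}
=\bigg(\sum_h\frac{r(h)}{\Ndim^2}\,r(h)\bigg)^{d-1}
\leq\sum_h\frac{r(h)}{\Ndim^2}\,r(h)^{d-1}
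\leq(d+1)\Ndim^{d-2}\;.
$$
Since $d+1\leq3^{d-1}$, we get
$\Ndim^2M_4\leq3\,\Ndim^{1-\frac1{d-1}}$. \qed

\subsection{Proof of Theorem~\ref{thm:var}}
Propositions~\ref{prop:formula} and~\ref{prop:J} give
$\E(\leray)=1/\sqrt{2\pi}$ and
\begin{equation}\label{eq:final}
0\leq\var(\leray)-\frac1{4\pi\Ndim}\leq\frac{M_4}3\;.
\end{equation}
By Proposition~\ref{prop:fourth}, the right side is at most
$\Ndim^{-1-\frac1{d-1}}$. \qed

\appendix
\section{The remainder in terms of the eigenvalue}\label{app:arith}

Any bound for $M_4$ can be inserted in \eqref{eq:final}. Here we insert
the one from \cite[\S7]{ORW}. The lattice point argument is theirs,
written in explicit coordinates.

\begin{proposition}
For $d\geq3$ and every $\epsilon>0$,
$$
\var(\leray)=\frac1{4\pi\Ndim}
+O_{d,\epsilon}\bigg(\frac{E^{\frac{d-3}2+\epsilon}}{\Ndim^2}\bigg)\;.
$$
\end{proposition}

\begin{proof}
Since $r(0)=\Ndim$, \eqref{eq:r} gives
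$\Ndim^2M_4\leq1+\max_{h\neq0}r(h)$. By \eqref{eq:final}, it is enough
to show that $r(h)\ll_{d,\epsilon}E^{\frac{d-3}2+\epsilon}$ for
$h\neq0$. We may assume that $|h|^2\leq4E$ and, after permuting
coordinates, that $h_1\neq0$.

We are counting the $\lambda\in\Z^d$ with $|\lambda|^2=E$ and
$2\langle\lambda,h\rangle=-|h|^2$. Choose
$\lambda_4,\dots,\lambda_d$ in one of $O_d(E^{\frac{d-3}2})$ ways, and
put
$$
y=(\lambda_1,\lambda_2,\lambda_3),\quad n=(h_1,h_2,h_3),\quad
p=(h_2,-h_1,0),\quad q=n\times p\;.
$$
The values of $|y|^2$ and $\langle y,n\rangle$ are now fixed. The
integer vectors $n,p,q$ form an orthogonal basis of $\R^3$, with
$|q|=|n||p|$. So $y$ is determined by the integers
$X=\langle y,q\rangle$ and $Y=\langle y,p\rangle$, and expanding
$|y|^2$ in this basis gives
$$
X^2+DY^2=m,\qquad D=|n|^2,\quad
m=|p|^2\big(|n|^2|y|^2-\langle y,n\rangle^2\big)\leq16E^3\;.
$$
If $m\leq0$ there is at most one solution. If $m>0$, then for each
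solution $X+Y\sqrt{-D}$ generates an ideal of norm $m$ in the ring of
integers of $\Q(\sqrt{-D})$. By unique factorization of ideals, the
number of ideals of norm $m$ is at most the number $\tau(m)$ of
divisors of $m$. Each has at most six generators, since the ring has at
most six units. Hence there are at most
$6\tau(m)\ll_\epsilon E^\epsilon$ solutions.
\end{proof}

\end{document}
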